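\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}

\title[Steinberg's Theorem for Symplectic Reflection Groups]{A Computer-Free Proof of Steinberg's Theorem\\ for Symplectic Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

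\begin{document}

\begin{abstract}
Bellamy, Schmitt and Thiel proved that the stabilizer of a vector in a finite symplectic reflection group is generated by symplectic reflections. For seven exceptional groups, their proof is a computer search through all conjugacy classes of subgroups.

We give a short proof that can be checked by hand. Induction on the group order reduces the theorem to placing certain elements of prime power order in proper reflection subgroups. This is done with Sylow's Theorem and a few eigenvalue calculations. Cohen's classification is still used, but the stabilizers no longer have to be determined.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Steinberg showed that the stabilizer of a vector in a finite complex reflection group is generated by complex reflections \cite[Theorem 1.5]{Ste64}. When Cohen classified the finite quaternionic, or equivalently symplectic, reflection groups, he asked whether they have the same property \cite[Remark (iv)]{Coh80}. The question reappeared in the study of symplectic resolutions \cite[Question 9.1]{BS16}, and was settled by Bellamy, Schmitt and Thiel.

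\begin{theorem}[{\cite[Theorem 1.1]{BST23}}]
\label{thm:main}
Let $G\leq\Sp(V)$ be a finite symplectic reflection group. For every $v\in V$, the stabilizer $G_v$ is generated by the symplectic reflections it contains.
\end{theorem}

Their proof, the only one we know of, goes through Cohen's list and determines the stabilizers, or \emph{parabolic subgroups}. Its main step concerns seven primitive groups, of order up to $27\,371\,520$. For each of these, a computer lists all subgroups up to conjugacy, selects the parabolic ones, and tests whether they are generated by reflections \cite[Section 7]{BST23}. Complete lists of parabolic subgroups have since appeared in \cite{RS26}.

In this paper we show that none of this computation is needed. Suppose that $g\in G_v$ lies in \emph{some} proper reflection subgroup $H$ of $G$, which need not fix $v$. Then $g\in H_v$, so by induction on the group order $g$ is a product of reflections fixing $v$. Since $G_v$ is generated by its elements of prime power order, only such elements have to be considered. A single proper reflection subgroup of index prime to $p$ therefore deals with the prime $p$ for all vectors $v$ at once.

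This reduction is Lemma~\ref{lem:reduction}. It settles each of the infinite families in a few lines; see Propositions~\ref{prop:complex} and~\ref{prop:imprim}. The seven primitive groups are treated in Section~\ref{sec:explicit}. As in \cite{BST23}, we quote Steinberg's Theorem and Cohen's classification. Beyond these and textbook group theory, we use a few entries of the Atlas \cite{Atlas} for the groups $\SU_3(3)$, $\SU_5(2)$ and $2.J_2$, which are stated where they are needed. No result of \cite{BST23} is assumed.

\begin{remark}
The division into cases, Lemma~\ref{lem:even}, and the reduction to irreducible groups of dimension at least six are as in \cite{BST23}. The complex reducible case goes back to \cite[Proposition 7.7]{BG03}. For complex reflection groups, the reflection subgroups that minimally contain a Sylow subgroup were classified by Townsend \cite{Tow19}, for a different purpose. We claim no novelty for the models and subgroups used in Section~\ref{sec:explicit}; see \cite{Coh80} and, for the group $W(R)$, also \cite{Wil86}.
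\end{remark}

\begin{remark}
We do not obtain the classification-free proof asked for in \cite[Remark 9.2]{BS16}. The reduction is uniform, but its hypothesis is checked case by case.
\end{remark}

\section{Preliminaries}

Let $(V,\omega)$ be a complex symplectic vector space of finite dimension. A \emph{symplectic reflection}, or simply a \emph{reflection}, is an element $s\in\Sp(V)$ of finite order with $\rk(s-1)=2$. A \emph{reflection group} is a finite subgroup of $\Sp(V)$ generated by reflections; this includes the trivial group. A group is \emph{symplectically irreducible} if it preserves no symplectic subspace other than $0$ and $V$. We write $K'$ for the commutator subgroup of a group $K$, and $\pm M$ for the group generated by $M\leq\Sp(V)$ and $-1$.

\begin{lemma}
\label{lem:even}
The fixed space $V^H$ of a finite group $H\leq\Sp(V)$ is symplectic. In particular, $\dim V^g$ is even for every $g\in\Sp(V)$ of finite order.
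\end{lemma}

\begin{proof}
The projection $|H|^{-1}\sum_{h\in H}h$ onto $V^H$ is self-adjoint for $\omega$. Its image and kernel are therefore orthogonal, so both are non-degenerate.
\end{proof}

\begin{definition}
An element of a reflection group $G$ is \emph{covered} if it lies in a proper reflection subgroup of $G$. We say that $G$ has \emph{property} (C) if every $g\in G$ of prime power order with $V^g\neq0$ is covered.
\end{definition}

Being covered is invariant under conjugation by the normalizer of $G$ in $\Sp(V)$. In particular, by Sylow's Theorem, all $p$-elements are covered if $G$ has a proper reflection subgroup of index prime to $p$.

\begin{lemma}
\label{lem:reduction}
If every symplectically irreducible reflection group with $\dim V\geq6$ has property \textup{(C)}, then Theorem~\ref{thm:main} is true.
\end{lemma}

\begin{proof}
Let $(G,V,v)$ be a counterexample with $|G|$ minimal. By Lemma~\ref{lem:even} we may split off $V^G$ and assume $V^G=0$. Clearly $v\neq0$.

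Suppose that $V=V_1\oplus V_2$, with $V_1$ and $V_2=V_1^\perp$ non-zero, symplectic and $G$-stable. By Lemma~\ref{lem:even}, each reflection acts trivially on one summand. So $G=G_1\times G_2$, with non-trivial reflection groups $G_i\leq\Sp(V_i)$, and $G_v$ is a product of stabilizers in $G_1$ and $G_2$. This contradicts minimality, so $G$ is symplectically irreducible. Moreover $\dim V\geq6$, since otherwise every non-trivial element of $G_v$ is a reflection, again by Lemma~\ref{lem:even}.

Thus $G$ has property (C). Let $g\in G_v$ have prime power order, and choose a proper reflection subgroup $H$ containing $g$. By minimality, $H_v$ is generated by reflections, so $g$ is a product of reflections in $G_v$. Such elements $g$ generate $G_v$, a contradiction.
\end{proof}

\section{Proof of the theorem}

We first recall the classification. Let $K\leq\SL_2(\C)$ be finite and let $K'\leq H\leq K$. The wreath product $K\wr\Sym_n$ acts on $(\C^2)^n$ and has the normal subgroup
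\[
G_n(K,H)=\{(k_1,\dots,k_n)\sigma\mid k_1\cdots k_n\in H\}.
\]
For $n\geq2$, the quotient of $K\wr\Sym_n$ by the normal closure of $\Sym_n$ is $K/K'$. Hence
\begin{equation}
\label{eq:gen}
G_n(K,K')\text{ is generated by the $K^n$-conjugates of the transpositions.}
\end{equation}
Adding the elements $(h,1,\dots,1)$ with $h\in H$ shows that $G_n(K,H)$ is a reflection group. So are $G_1(K,H)=H$ and $G_0(K,H):=1$.

\begin{theorem}[{Cohen \cite[Theorems 2.9, 3.6, 4.2 and Table III]{Coh80}}]
\label{thm:cohen}
Let $G$ be a symplectically irreducible reflection group with $\dim V=2n\geq6$. Up to conjugacy, one of the following holds.
\begin{enumerate}[(a)]
\item $V=\mathfrak h\oplus\mathfrak h^*$, and $G$ is an irreducible complex reflection group on $\mathfrak h$.
\item $G=G_n(K,H)$ with $K$ non-abelian.
\item $G$ is one of the seven groups below. They act irreducibly on $V$ and are \emph{symplectically primitive}, that is, they do not permute the summands of any non-trivial decomposition of $V$ into symplectic subspaces.
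\end{enumerate}
\[
\begin{array}{l|c|l|l}
G&\dim V&|G|&\text{isomorphism type, where needed}\\ \hline
W(Q)&6&2^6\cdot3^3\cdot7&\{\pm1\}\times\SU_3(3)\\
W(R)&6&2^8\cdot3^3\cdot5^2\cdot7&2.J_2\\
W(S_1)&8&2^8\cdot3^3&\\
W(S_2)&8&2^{10}\cdot3^4&\\
W(S_3)&8&2^{13}\cdot3^4\cdot5&\\
W(T)&8&2^8\cdot3^4\cdot5^3&\\
W(U)&10&2^{11}\cdot3^5\cdot5\cdot11&\{\pm1\}\times\SU_5(2)
\end{array}
\]
\end{theorem}

Here $2.J_2$ is the double cover of the Hall--Janko group. The recent corrections \cite{Tay25,Wal25} to Cohen's list concern $\dim V=4$ and play no role. We now verify property (C) in the three cases.

\subsection{Complex reducible groups}

\begin{proposition}
\label{prop:complex}
The groups in Theorem~\ref{thm:cohen}\textup{(a)} have property \textup{(C)}.
\end{proposition}

\begin{proof}
If $g$ has eigenvalue $1$ on $\mathfrak h\oplus\mathfrak h^*$, then it fixes some $0\neq x\in\mathfrak h$. The subgroup $G_x$ is proper. By Steinberg's Theorem it is generated by complex reflections of $\mathfrak h$, and these are symplectic reflections of $V$.
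\end{proof}

\subsection{Symplectically imprimitive groups}

\begin{proposition}
\label{prop:imprim}
The groups in Theorem~\ref{thm:cohen}\textup{(b)} have property \textup{(C)}.
\end{proposition}

\begin{proof}
Let $g=(k_1,\dots,k_n)\sigma$ have eigenvalue $1$. Then $g$ fixes a non-zero vector supported on a single cycle of $\sigma$, say of length $m$. The product of the $k_i$ along this cycle is an element of finite order in $\SL_2(\C)$ with eigenvalue $1$, so it is trivial. After conjugation in $K\wr\Sym_n$, we therefore have $g\in\Sym_m\times G_{n-m}(K,H)$. This is a proper reflection subgroup of $G$.
\end{proof}

\subsection{Symplectically primitive groups}

\begin{proposition}
\label{prop:prim}
The groups in Theorem~\ref{thm:cohen}\textup{(c)} have property \textup{(C)}.
\end{proposition}

This is the content of Lemmas~\ref{lem:QU}--\ref{lem:S3} below. Together with Lemma~\ref{lem:reduction}, the three propositions prove Theorem~\ref{thm:main}. As usual, the theorem extends to arbitrary subsets.

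\begin{corollary}
In a reflection group, the pointwise stabilizer of any subset of $V$ is a reflection group.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} successively to the vectors in a basis of the span of the subset.
\end{proof}

\section{Explicit arguments for the symplectically primitive groups}
\label{sec:explicit}

In each proof that a group $G$ has property (C), we let $p$ be a prime and $1\neq g\in G$ a $p$-element with $V^g\neq0$. In dimensions $6$ and $10$, reflection subgroups will come from the following observation.

\begin{lemma}
\label{lem:sign}
Let $1\neq M\leq\Sp(V)$ be a finite group generated by involutions $t_i$. Suppose that $s_i=\pm t_i$ is a reflection for each $i$, and let $H$ be generated by the $s_i$.
\begin{enumerate}[(i)]
\item $H$ contains every element of $M$ of odd order.
\item Suppose that $s_i=-t_i$ for all $i$. If some word of odd length in the $t_i$ equals $1$, and in particular if $M$ is perfect, then $H=\pm M$.
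\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pm H=\pm M$, so $H$ has index at most $2$ in $\pm M$. This gives (i). In (ii), a relation of odd length shows that $-1\in H$. If there is no such relation, then the parity of word length maps $M$ onto a group of order $2$, so $M$ is not perfect.
\end{proof}

\subsection{The groups $W(Q)$ and $W(U)$}
\label{subsec:QU}

Here $\dim V=2n$ and $G=\{\pm1\}\times G_0$, where $G_0=\SU_n(q)$ with $(n,q)=(3,3)$ or $(5,2)$. We call the involutions of $\SU_3(3)$ and the transvections of $\SU_5(2)$ \emph{special}.

By \cite{Atlas}, the least degree of a non-trivial irreducible character of $G_0$ is $2n$, and there is just one of this degree. It is rational and takes the value $4-2n$ on special elements. Hence $\dim V^t=2$ for every special $t$, and $-t$ is a reflection.

\begin{lemma}
\label{lem:QU}
The groups $W(Q)$ and $W(U)$ have property \textup{(C)}.
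\end{lemma}

\begin{proof}
The prime $p=2n+1$ does not occur. Indeed, an element of this order has a rational characteristic polynomial of degree $p-1$, which must be the $p$-th cyclotomic polynomial.

\emph{The case $p\neq q$.} Let $M\leq G_0$ be the group of monomial matrices with respect to an orthonormal basis $(e_i)$ of $\F_{q^2}^n$. Its order is $(q+1)^{n-1}n!$, so its index in $G_0$ is $3^2\cdot7$ or $2^7\cdot11$ respectively, which is prime to $p$. It is generated by the special elements $(\det r)r$, where $r$ interchanges $e_i$ and $\lambda e_j$, with $\lambda^{q+1}=1$, and fixes the other basis vectors. For odd $p$, Lemma~\ref{lem:sign}(i) shows that $g$ is covered. If $p=2$, then $q=3$, and Lemma~\ref{lem:sign}(ii) applies because the three diagonal involutions have product $1$.

\emph{The case $p=q=3$.} For the antidiagonal Hermitian form, the upper unitriangular matrices in $G_0$ form a Sylow $3$-subgroup $A$. The diagonal involution $t$ with entries $(-1,1,-1)$ normalizes $A$ and inverts $A/A'$. So $[A,t]=A$, and $A\langle t\rangle$ is generated by conjugates of $t$. Now apply Lemma~\ref{lem:sign}(i).

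\emph{The case $p=q=2$.} Write $g=\pm u$ with $u\in G_0$ unipotent. The stabilizer in $G_0$ of a non-isotropic vector is the simple group $\SU_4(2)$, which is generated by transvections. If $u$ fixes such a vector, then $g$ is covered by Lemma~\ref{lem:sign}(ii).

Otherwise $\ker(u-1)\subset\F_4^5$ is totally isotropic, so it lies in its orthogonal space $\operatorname{im}(u-1)$. Thus $u$ has no Jordan block of size $1$, and its Jordan type is $(3,2)$ or $(5)$. Accordingly, $g^2$ or $g^4$ is a transvection
\[
t_x\colon w\mapsto w+(w,x)x,
\]
where $x$ is an isotropic vector fixed by $u$. The space $V^g$ lies in the plane $L=V^{t_x}$, so it equals $L$ by Lemma~\ref{lem:even}. Hence $u$ acts on $L$ by $\pm1$.

The stabilizer of $x$ in $G_0$ centralizes $t_x$, and so acts on $L$. It has the form $A\rtimes\SU_3(2)$, where $A$ is the unipotent radical and $A/\langle t_x\rangle\cong x^\perp/\langle x\rangle$. Let $M$ be the subgroup generated by the $t_y$ with $y\in x^\perp$ isotropic. For $y\notin\langle x\rangle$, the product $t_yt_{x+y}$ acts on $x^\perp$ by $w\mapsto w+(w,y)x$. These products and $t_x$ generate $A$, so $A\leq M$. Each $t_y$ acts on $L$ by an element of $\SL(L)$ of order at most $2$, that is, by $\pm1$. The sign is $-1$ unless $t_y=t_x$, since a symplectic involution is determined by its fixed space.

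Now $u\in A\rtimes B$ for a Sylow $2$-subgroup $B$ of $\SU_3(2)$. This is a quaternion group whose involution is some $t_y\neq t_x$. So $B$ acts faithfully on $L$, and only $1$ and $t_y$ act by $\pm1$. It follows that $u\in A\langle t_y\rangle\leq M$. Finally, the five transvections $t_z$ with $0\neq z\in\langle x,y\rangle$ have product $1$. By Lemma~\ref{lem:sign}(ii), $\pm M$ is a proper reflection subgroup containing $g$.
\end{proof}

\subsection{The group $W(R)$}

We use the following facts about $G=2.J_2$ and its faithful characters of degree $6$, all from \cite{Atlas}.
\begin{enumerate}[(J1)]
\item $G$ has subgroups $\{\pm1\}\times\SU_3(3)$, of index $100$, and $3.A_6$.
\item The non-trivial $2$-elements of $J_2$ form four classes 2A, 2B, 4A and 8A. The elements of 2B lift to elements of $G$ with square $-1$. The other three classes meet $\SU_3(3)$.
\item $G$ has two classes of subgroups of order $5$. The generators of one have traces $1\pm\sqrt5$. The generators of the other have traces $(-3\pm\sqrt5)/2$, and their images in $J_2$ have centralizers of order $50$.
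\end{enumerate}

\begin{lemma}
\label{lem:R}
The group $W(R)$ has property \textup{(C)}.
\end{lemma}

\begin{proof}
The subgroup $\SU_3(3)$ acts on $V$ with the character described in Section~\ref{subsec:QU}. So $\{\pm1\}\times\SU_3(3)$ is a reflection subgroup by Lemma~\ref{lem:sign}(ii). Its index is $100$, which settles $p=3$ and $p=7$. By (J2) it also settles $p=2$, since $V^g\neq0$ excludes $g^2=-1$.

Let $p=5$. A subgroup in the second class of (J3) has a fixed space of dimension $(6-3-3)/5=0$. So $\langle g\rangle$ is in the first class. The subgroups of order $5$ in $3.A_6$ are in the first class too, as they commute with an element of order $3$. We may therefore assume $g\in3.A_6$. This quasisimple group is generated by its involutions, none of which is $-1$. In dimension $6$, every such involution is plus or minus a reflection, by Lemma~\ref{lem:even}. Hence $g$ is covered by Lemma~\ref{lem:sign}(i).
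\end{proof}

\subsection{The groups $W(S_1)$, $W(S_2)$ and $W(T)$}

Let $V=\C^2\otimes\C^2\otimes\C^2$, with the product of the three symplectic forms, and let
\[
\rho\colon\SL_2(\C)\wr\Sym_3\to\Sp(V)
\]
be the natural action. Its kernel consists of the four triples of signs with product $1$. A transposition acts as a reflection, with $(-1)$-eigenspace $\Lambda^2\C^2\otimes\C^2$. By \eqref{eq:gen}, every finite $K\leq\SL_2(\C)$ gives reflection groups
\[
\Gamma_2(K)=\rho(G_2(K,K'))\ \leq\ \Gamma_3(K)=\rho(G_3(K,K')),
\]
where $\Gamma_2(K)$ acts on the first two factors.

Let $K$ be one of the binary tetrahedral, octahedral and icosahedral groups $\mathsf T$, $\mathsf O$ and $\mathsf I$. Then $K'$ is the quaternion group $Q_8$, $\mathsf T$ or $\mathsf I$ respectively. So $\Gamma_3(K)$ contains the irreducible group $E=\rho(Q_8^3)$, and its order $6|K|^2|K'|/4$ is
\[
2^8\cdot3^3,\qquad 2^{10}\cdot3^4,\qquad\text{or}\qquad 2^8\cdot3^4\cdot5^3.
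\]
None of these is the order $24|L|^3|H|$ of a group $G_4(L,H)$ with $L$ non-abelian. Indeed, $|L|$ is a multiple of $4$ and at least $8$. This leaves only $|L|=12$ and $|H|=2$, whereas then $|L'|=3$. By Theorem~\ref{thm:cohen}, the groups $\Gamma_3(\mathsf T)$, $\Gamma_3(\mathsf O)$ and $\Gamma_3(\mathsf I)$ are therefore $W(S_1)$, $W(S_2)$ and $W(T)$.

Recall that a conjugacy class of $K$ is determined by its trace, except for the elements of order $3$ or $6$ in $\mathsf T$ and those of order $4$ in $\mathsf O$. In each exceptional case there are two classes, with different images in $K/K'$. Thus
\begin{equation}
\label{eq:conj}
\tr a=\tr b\ \text{ and }\ aK'=bK'\quad\Longrightarrow\quad a\text{ and }b\text{ are conjugate in }K.
\end{equation}

\begin{lemma}
\label{lem:tensor}
The groups $W(S_1)$, $W(S_2)$ and $W(T)$ have property \textup{(C)}.
\end{lemma}

\begin{proof}
The reflection subgroups $\Gamma_2(K)$ and $\Gamma_3(\langle a\rangle)$, for $a\in K$, are reducible and hence proper in $G=\Gamma_3(K)$. We conjugate $g$ into one of them using $\rho(K\wr\Sym_3)$, which normalizes $G$.

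Write $g=\rho(x)$ for a $p$-element $x\in G_3(K,K')$. Up to conjugacy, $x$ has one of the three forms below. Let $\lambda^{\pm1}$, $\mu^{\pm1}$ and $\nu^{\pm1}$ denote the eigenvalues of $a$, $b$ and $c$.

\emph{The case $x=(a,1,1)(1\,2\,3)$.} In the basis of $V$ built from eigenvectors of $a$, the matrix of $g$ is monomial, and the product of its entries along each cycle is $\lambda^{\pm1}$. Hence $a=1$ and $g\in\Gamma_3(1)$.

\emph{The case $x=(a,1,c)(1\,2)$.} The eigenvalues of $g$ are the products of $\lambda$, $\lambda^{-1}$, $1$, $-1$ with $\nu^{\pm1}$. So $c=\pm1$ or $\tr c=\tr a^{-1}$. If $c=\pm1$, then $g=\rho((ca,1,1)(1\,2))\in\Gamma_2(K)$. Otherwise, as $ac\in K'$, we may assume $c=a^{-1}$ by \eqref{eq:conj}. Then $g\in\Gamma_3(\langle a\rangle)$.

\emph{The case $x=(a,b,c)$.} We may assume that $\lambda\mu\nu=1$ and that $a$ has the largest order among the $p$-elements $a$, $b$, $c$. Then $\mu=\lambda^k$ for some $k$, so $b$ and $c$ have the same traces as $a^k$ and $a^{-k-1}$. It suffices to show that they are conjugate to these elements, for then $g$ is conjugate into $\Gamma_3(\langle a\rangle)$.

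Since $abc\in K'$, either of these two conjugacies implies the other by \eqref{eq:conj}. So we are done unless $b$ and $c$ both have order $4$ in $\mathsf O$, or both have order $3$ in $\mathsf T$. The first possibility gives $\lambda=\pm1$, against the choice of $a$. In the second, $a$ also has order $3$. Three non-trivial elements of a group of order $3$ have product $1$ only if they are equal. Hence $\lambda=\mu=\nu$ and $aK'=bK'=cK'$, and \eqref{eq:conj} applies again.
\end{proof}

\subsection{The group $W(S_3)$}

We keep $V$ and $E=\rho(Q_8^3)$ as above. The group $\Gamma_3(\mathsf O)$ normalizes $E$, because $Q_8$ is normal in $\mathsf O$. We exhibit a second reflection group that does so.

Identify the last two tensor factors of $V$ with $\End(\C^2)$, on which $(b,c)$ acts by $X\mapsto bXc^{-1}$. The elements $1,\mathbf i,\mathbf j,\mathbf k$ of $Q_8$ form a basis, which is orthonormal up to a common scalar. This identifies $V$ with $(\C^2)^4$. In these coordinates, $E$ is generated by the elements $(a,a,a,a)$ with $a\in Q_8$, the even sign changes, and the normal Klein four-group in $\Sym_4$.

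The reflection group $M=G_4(Q_8,\{\pm1\})$ has order $2^{13}\cdot3$. It is generated by $\Sym_4$, the sign changes, and the elements $d=(b,b,1,1)$ with $b\in Q_8$. Permutations and sign changes clearly normalize $E$. The commutator of $d$ with one of the above generators of $E$ is an even sign change or $(b,b,b^{-1},b^{-1})$, and so lies in $E$. Thus $M$ normalizes $E$.

\begin{lemma}
\label{lem:S3}
The group $W(S_3)$ has property \textup{(C)}.
\end{lemma}

\begin{proof}
The centralizer of $E$ in $\Sp(V)$ is $\{\pm1\}$, so its normalizer is finite. Hence $G=\langle M,\Gamma_3(\mathsf O)\rangle$ is a reflection group. It is irreducible and symplectically primitive, because $\Gamma_3(\mathsf O)$ is, and its order is divisible by $2^{13}$. By Theorem~\ref{thm:cohen}, it is $W(S_3)$. The subgroups $M$ and $\Gamma_3(\mathsf O)$ have indices $135$ and $40$, which settles $p=2$ and $p=3$.

A standard trace calculation excludes $p=5$. An element $g$ of order $5$ centralizes every $e\in E$ whose class in $E/\{\pm1\}\cong\F_2^6$ it fixes. As $g$ does not centralize $E$, it acts non-trivially on $\F_2^6$. Since $2$ has order $4$ modulo $5$, it fixes exactly four classes. Representatives of the $64$ classes form a basis of $\End(V)$, so conjugation by $g$ has trace $4$ on this space. Therefore $(\tr g)^2=\tr g\cdot\tr g^{-1}=4$. The trace $\pm2$ is rational, so it is shared by all non-trivial powers of $g$. Thus $\dim V^g=(8\pm8)/5$, which forces $V^g=0$.
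\end{proof}

This completes the proof of Proposition~\ref{prop:prim}, and with it that of Theorem~\ref{thm:main}.

\end{document}
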